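# Typical faces of every dimension in β-Delaunay and Poisson–Laguerre tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova, Kabluchko and Thäle determined the law of the volume-weighted typical cell of the β- and β′-Delaunay tessellations. We determine the law of the weighted typical $k$-face, for every $k$, in every dimension, and for an arbitrary admissible measure of heights. The main step is an exact formula for the probability that $k+1$ given generators span a face. It also gives all face intensities of general Poisson–Laguerre tessellations. In the β- and β′-models we obtain a product representation, all volume moments and the exact range of weights. This decides a conjecture of the three authors.

## 1. Previous results and what is new

We work in $\mathbb R^n$. Thus $n=d-1$ in the notation of [4], whose arXiv numbering we use.

The main theorem of Gusakova, Kabluchko and Thäle [4, Theorem 4.5] concerns the typical cell of a β- or β′-Delaunay tessellation, weighted by the $\nu$-th power of its volume, with $\nu\ge-1$. It identifies this cell as a randomly rescaled, volume-weighted beta or beta-prime simplex. Remark 4.4 of [4] conjectures that all $\nu>-2$ can be allowed. Face intensities of these two models follow from Kabluchko's angle formulas [9]. The Gaussian model is treated in [5].

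The strongest extension I know is due to Gusakova and in Wolde-Lübke [7], who obtain the weighted typical cell for a general height density. Independent marks were treated earlier by Lautensack [13]. These results concern full-dimensional cells. Beyond the three special families, even the face intensities appear to be unknown in general. For example, the recent paper [2] gives an exact intensity formula for the full-dimensional cells of one further model, but not for faces of general dimension.

For lower-dimensional faces there are results of other kinds. In [1, 14] a face is weighted by the volume of its dual face. Hug and Schneider [8] represent typical Poisson–Voronoi faces through a Poisson process of half-spaces. Edelsbrunner and Nikitenko [3] describe the radius of the smallest empty sphere of a face, with constants evaluated in low dimensions.

The obstacle is the following. A set of $n+1$ generators spans a cell when one specific paraboloid is empty, which has a Poisson void probability. A set of $k+1\le n$ generators spans a face when *at least one* member of an $(n-k)$-parameter family of paraboloids is empty. We compute this probability exactly. To my knowledge the following results are new.

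1. **Theorem 1** gives this probability, and the whole expected $f$-vector of the dual face, as a double integral. The case $k=0$ is the probability that a Laguerre cell is non-empty.
2. **Theorem 2** gives the law of the weighted typical $k$-face. Its case $k=n$ contains [4, Theorem 4.5] and covers the setting of [7].
3. **Corollary 3** gives all face intensities for every admissible height measure, including that of [2].
4. **Theorem 4** gives the product representation, the volume moments and the sharp range of $\nu$ for all $k$ in the β- and β′-models.

The product form of the angle formulas for beta cones [11] and orthocentric simplices [10] suggested the key identity, Lemma 5. Its proof does not use those formulas.

## 2. Results

### The model

For $a>0$ put
$$
\omega_a=\frac{2\pi^{a/2}}{\Gamma(a/2)},\qquad \kappa_a(x)=\frac{\omega_a}{2}\,x_+^{a/2-1},
$$
where every power of $x_+$ is $0$ for $x\le0$. Then $\kappa_a*\kappa_{a'}=\kappa_{a+a'}$. For integer $a$, the measure $\kappa_a(x)\,dx$ is the image of Lebesgue measure on $\mathbb R^a$ under $y\mapsto|y|^2$.

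Let $n\ge1$, let $b\in(-\infty,\infty]$, and let $\mu\neq0$ be a Borel measure on $(-\infty,b)$. Put $\mu_a=\kappa_a*\mu$ on $(-\infty,b)$. We use the same symbol for the measure with this density, and set $\mu_0=\mu$. Define
$$
\Lambda(s)=\frac{\omega_n}{n}\int (s-h)_+^{n/2}\,\mu(dh)=\int_{-\infty}^s\mu_n(x)\,dx .
$$
Throughout, $\mu$ is **admissible**, meaning that

- $\Lambda(s)<\infty$ for all $s<b$;
- if $b<\infty$, then $\Lambda(b-\delta)/\log(1/\delta)\to\infty$ as $\delta\downarrow0$.

This includes all admissible densities of [7] and allows atoms. The choice $\mu=\delta_0$, $b=\infty$ gives the Poisson–Delaunay tessellation. Comparison with $\Lambda(s')$ for $s<s'<b$ shows that
$$
\mu_a(s)<\infty\qquad(2\le a\le n+2,\ s<b). \tag{1}
$$

Let $\eta$ be a Poisson process on $\mathbb R^n\times(-\infty,b)$ with intensity $dv\,\mu(dh)$. Put
$$
\operatorname{pow}(w,(v,h))=|w-v|^2+h,\qquad \varphi(w)=\inf_{x\in\eta}\operatorname{pow}(w,x).
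$$
Let $x_i=(v_i,h_i)$, $0\le i\le k$, have affinely independent $v_i$. There are a unique **centre** $c\in\operatorname{aff}(v_0,\dots,v_k)$ and a unique **level** $\tau$ such that $\operatorname{pow}(c,x_i)=\tau$ for all $i$. Define
$$
C(x_0,\dots,x_k)=\{w:\operatorname{pow}(w,x_0)=\dots=\operatorname{pow}(w,x_k)\le\varphi(w)\}.
$$
This is the intersection of the Laguerre cells of $x_0,\dots,x_k$ after these points are added to $\eta$. The **$k$-faces** of the dual tessellation are the simplices $\operatorname{conv}(v_0,\dots,v_k)$ for which $x_0,\dots,x_k$ are distinct points of $\eta$ and $C(x_0,\dots,x_k)\ne\varnothing$.

### General heights

Let $S<b$ be a random variable with $\mathbb P(S>s)=e^{-\Lambda(s)}$ for $s<b$. For $s<b$ and $u\in\mathbb R$ set
$$
A_s(u)=\mu_{n+1}(s-u^2),\qquad
H_s(u)=A_s(u)+2\mathrm i\int_0^u\mu_n(s-u^2+z^2)\,dz .
$$
The second function is finite for almost every $u$. Write $f_r(C)$ for the number of $r$-dimensional faces of a polytope $C$.

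**Theorem 1.** Let $0\le k\le n$ and $m=n-k$. Fix $x_0,\dots,x_k$ as above, with level $t$. Almost surely $C=C(x_0,\dots,x_k)$ is empty or a simple $m$-polytope. For $0\le j\le m$,
$$
\mathbb E f_{m-j}(C)=\frac1{\pi\, j!\,(m-j)!}\,
\mathbb E\int_{\mathbb R}(S-t-u^2)_+^{\frac{m-1}2}\,(2A_S(u))^j\,H_S(u)^{m-j}\,du. \tag{2}
$$
The inner integral converges absolutely and is real and non-negative. In particular, $\mathbb P(C\ne\varnothing)$ equals
$$
\boxed{\;p_k(t)=\frac1{\pi\,m!}\,\mathbb E\int_{\mathbb R}(S-t-u^2)_+^{\frac{m-1}2}\,H_S(u)^m\,du .\;} \tag{3}
$$

Let $\sigma_x^N$ be the uniform measure of total mass $\kappa_N(x)$ on the centred sphere of radius $\sqrt x$ in $\mathbb R^N$. It is zero for $x\le0$, and $\int\sigma^N_x\,dx$ is Lebesgue measure. Put
$$
\rho_t^k=\int\sigma^k_{t-h}\,\mu(dh).
$$
If $\mu$ has a density $f$, then $\rho^k_t(dy)=f(t-|y|^2)\,dy$.

Write $D(y)=k!\operatorname{Vol}_k\operatorname{conv}(y_0,\dots,y_k)$. Integrals involving $D$ are taken over $\{D>0\}$. Let $U:\mathbb R^k\to\mathbb R^n$ be a uniformly random linear isometry, and put
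$$
B_{n,k}=\frac{\omega_{n-k+1}\cdots\omega_n}{\omega_1\cdots\omega_k}.
$$

**Theorem 2.** Let $1\le k\le n$. For every symmetric measurable $G\ge0$,
$$
\begin{aligned}
&\mathbb E\sum_{k\text{-faces}:\ c\in[0,1]^n}G\big((v_i-c,h_i)_{i=0}^k\big)\\
&\quad=\frac{2^kB_{n,k}}{(k+1)!}\int_{-\infty}^b p_k(t)\int
\mathbb E\,G\big((Uy_i,t-|y_i|^2)_{i=0}^k\big)\,D(y)^{n-k+1}\prod_{i=0}^k\rho_t^k(dy_i)\,dt .
\end{aligned}
$$

Let $\gamma_{k,\nu}$ be the expected sum of $\operatorname{Vol}_k(F)^\nu$ over the $k$-faces $F$ with centre in $[0,1]^n$. When it is finite, the **$\nu$-weighted typical $k$-face** $Z_{k,\nu}$ is defined as in [4], by sampling $F-c$ with weight $\operatorname{Vol}_k(F)^\nu$. Theorem 2 says that $Z_{k,\nu}$ is distributed as $U\operatorname{conv}(y_0,\dots,y_k)$, where $(t,y_0,\dots,y_k)$ is independent of $U$ and has law proportional to
$$
p_k(t)\,D(y)^{n-k+1+\nu}\prod_{i=0}^k\rho_t^k(dy_i)\,dt. \tag{4}
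$$

**Corollary 3.** For $0\le k\le n$, the intensity of $k$-faces is
$$
\gamma_{k,0}=\frac1{\pi\,\omega_{n+1}\,(k+1)!\,(n-k)!}\,
\mathbb E\int_{\mathbb R}(2A_S(u))^{k+1}H_S(u)^{n-k}\,du\in(0,\infty].
$$
This is also the intensity of $(n-k)$-faces of the Laguerre tessellation. In particular, $\gamma_{0,0}$ is the intensity of non-empty Laguerre cells.

### The β- and β′-models

In the **β-model**, $b=\infty$, and either $\mu(dh)\propto h_+^\beta\,dh$ with $\beta>-1$, or $\mu\propto\delta_0$ with $\beta=-1$. We put $\varepsilon=1$ and $M=n+2+2\beta$.

In the **β′-model**, $b=0$ and $\mu(dh)\propto(-h)^{-\beta}dh$ with $\beta>n/2+1$. We put $\varepsilon=-1$ and $M=2\beta-n-2$.

In both cases there is a constant $\lambda>0$ with $\Lambda(s)=\lambda|s|^{\varepsilon M/2}$ for $\varepsilon s>0$. Define
$$
\Phi_a(\theta)=\int_0^{\pi/2}\cos^a x\,dx+\mathrm i\int_0^\theta\cosh^a x\,dx .
$$

**Theorem 4.** Let $1\le k\le n$ and $m=n-k$.

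**(a)** We have $\gamma_{k,\nu}<\infty$ if and only if
$$
\nu>-\min\Big\{m+2,\ M-1+\frac2{k+1}\Big\}\quad(\beta\text{-model}),\qquad
-m-2<\nu<M+1\quad(\beta'\text{-model}).
$$

**(b)** In this range $Z_{k,\nu}\overset d=R\,U\operatorname{conv}(Y_0,\dots,Y_k)$, where $R$, $U$ and $(Y_0,\dots,Y_k)$ are independent. The densities of $R$ on $(0,\infty)$ and of $(Y_i)$ on $(\mathbb R^k)^{k+1}$ are proportional to
$$
r^{\varepsilon(k+1)M-n+k\nu-1}\,p_k(\varepsilon r^2)
\qquad\text{and}\qquad
D(y)^{m+1+\nu}\prod_{i=0}^k(1-\varepsilon|y_i|^2)_+^{\varepsilon\beta}.
$$
For $\beta=-1$, read $(1-|y|^2)_+^\beta\,dy$ as uniform measure on the unit sphere.

**(c)** If $\nu$ and $\nu+z$ lie in this range, then $\mathbb E\operatorname{Vol}_k(Z_{k,\nu})^z=V(\nu+z)/V(\nu)$. Here, with $Q=(n+1)M+\varepsilon(k\nu-n)$,
$$
V(\nu)=\big(k!\,\lambda^{\varepsilon k/M}\big)^{-\nu}\,\Gamma\Big(1+\frac QM\Big)\,J(\nu)\prod_{j=1}^k\Gamma\Big(\frac{m+1+j+\nu}2\Big),
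$$
$$
J(\nu)=\frac{\Gamma\big(\frac{(k+1)(M-1+\nu)}2+1\big)}
{\Gamma\big(\frac{M+1+\nu}2\big)^{k+1}\,\Gamma\big(\frac{(k+1)(M-1)+k\nu}2+1\big)}
\int_{\mathbb R}\frac{\Phi_{M-1}(\theta)^m}{\cosh^{Q+1}\theta}\,d\theta\qquad(\beta\text{-model}),
$$
$$
J(\nu)=\frac{\Gamma\big(\frac{M+1-\nu}2\big)^{k+1}\,\Gamma\big(\frac{(k+1)(M+1)-k\nu}2\big)}
{\Gamma\big(\frac{(k+1)(M+1-\nu)}2\big)}
\int_{\mathbb R}\frac{\Phi_M(\theta)^m}{\cosh^Q\theta}\,d\theta\qquad(\beta'\text{-model}).
$$

**The conjecture of [4].** Take $k=n$ in (a). The lower bound $\nu>-2$ is always correct in the β′-model. In the β-model it is correct exactly when $n\ge3$, or $n=2$ and $\beta\ge-5/6$, or $n=1$ and $\beta\ge-1/2$. In the remaining cases the conjecture is false.

**Checks against classical values.** Take $\mu=\delta_0$. For $n=3$ we have $A_s(u)=\pi^2(s-u^2)_+$, and Corollary 3 gives $\gamma_{3,0}=24\pi^2/35$. For the length $L$ of the typical edge in the plane, (c) gives
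$$
\mathbb EL^z=\frac{(3+z)\,\Gamma(2+z)}{3\pi^{z/2}\,\Gamma(2+z/2)},
$$
so $\mathbb EL=32/(9\pi)$ and $\mathbb EL^2=5/\pi$.

## 3. Three lemmas

For $v=(v_1,\dots,v_k)$ we set $v_0=0$. Then $D(v)$ is the volume of the parallelepiped spanned by $v$, and $\tau(v,h)$ denotes the level of $(v_i,h_i)_{i=0}^k$. In integrals over $y_0,\dots,y_k$, we always put $v_i=y_i-y_0$.

We use the linear Blaschke–Petkantschin formula [15, Theorem 7.2.1]. For $F\ge0$ and a uniformly random linear isometry $U:\mathbb R^k\to\mathbb R^N$,
$$
\int_{(\mathbb R^N)^k}F(v)\,dv=B_{N,k}\int_{(\mathbb R^k)^k}\mathbb EF(Uv)\,D(v)^{N-k}\,dv. \tag{5}
$$

Fix $m\ge1$ and $0\le j\le m$, and put $K_j=\mathbb R^j\times[0,\infty)^{m-j}$. For linearly independent $v_1,\dots,v_m$, let $\alpha_j(v)$ be the solid angle of the cone $\{\sum\xi_iv_i:\xi\in K_j\}$ in its linear hull. The full angle is $1$.

Write $\hat g(\xi)=\int g(u)e^{-2\pi\mathrm i\xi u}du$, and let $P$ be the Fourier multiplier $\mathbf 1_{\{\xi>0\}}$. Thus $2P=\mathrm{Id}+\mathrm i\mathcal H$, where $\mathcal H$ is the Hilbert transform. By M. Riesz's theorem, $P$ is bounded on $L^{m+1}(\mathbb R)$. Hence
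$$
T_j(g_0,\dots,g_m)=\int_{\mathbb R}\prod_{i=0}^j g_i\prod_{i=j+1}^m Pg_i\;du
$$
converges absolutely and is a bounded multilinear form on $L^{m+1}(\mathbb R)$.

Put $\psi_x(u)=\kappa_{m+1}(x-u^2)$. This is the density of every one-dimensional marginal of $\sigma_x^{m+2}$.

**Lemma 5.** For $r_0,\dots,r_m>0$,
$$
\int\frac{\alpha_j(v)}{D(v)}\prod_{i=0}^m\sigma^{m+2}_{r_i}(dy_i)
=\frac{\omega_{m+2}}{2\pi}\,T_j(\psi_{r_0},\dots,\psi_{r_m}).
$$
In particular, the right side is non-negative.

*Proof.* The angle of a cone is its measure under the density $e^{-\pi|x|^2}$ on its linear hull. With $\xi_0=-(\xi_1+\dots+\xi_m)$, this gives
$$
\frac{\alpha_j(v)}{D(v)}=\int_{K_j}e^{-\pi|\sum_{i=0}^m\xi_iy_i|^2}d\xi
=\int_{K_j}\int_{\mathbb R^{m+2}}e^{-\pi|\theta|^2}\prod_{i=0}^m e^{-2\pi\mathrm i\xi_i\langle\theta,y_i\rangle}\,d\theta\,d\xi .
$$
Integrate over the $y_i$, using Tonelli's theorem for $\xi$ and then Fubini's theorem for $\theta$. The left side of the lemma becomes
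$$
\int_{K_j}\int_{\mathbb R^{m+2}}e^{-\pi|\theta|^2}\prod_{i=0}^m\hat\psi_{r_i}(|\theta|\xi_i)\,d\theta\,d\xi .
$$

The standard decay of the Fourier transform of spherical measure gives $|\hat\psi_r(\xi)|\le C_r(1+|\xi|)^{-(m+1)/2}$. Hence $\prod_{i=0}^m\hat\psi_{r_i}(\xi_i)$ is integrable over $\mathbb R^m$. For $m=1$ this uses both factors. We may therefore exchange the integrals and rescale $\xi$ by $|\theta|$, which leaves the cone $K_j$ unchanged. The result is
$$
\int_{\mathbb R^{m+2}}e^{-\pi|\theta|^2}|\theta|^{-m}d\theta\ \cdot\int_{K_j}\prod_{i=0}^m\hat\psi_{r_i}(\xi_i)\,d\xi .
$$
The first factor is $\omega_{m+2}/(2\pi)$. The second is $T_j(\psi_{r_0},\dots,\psi_{r_m})$, by Fourier inversion if $m\ge2$ and by Plancherel's theorem if $m=1$. ∎

**Lemma 6.** Let $s<b$, $1\le m\le n$ and $k=n-m$. Then $A_s=\int\psi_{s-h}\,\mu_k(dh)$ as a Bochner integral in $L^p(\mathbb R)$, for $1<p<\infty$. Moreover, $2PA_s=H_s$ almost everywhere.

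*Proof.* The first identity holds pointwise because $\kappa_{m+1}*\mu_k=\mu_{n+1}$. The norm $\|\psi_x\|_p$ is a constant multiple of $\kappa_{m+1+1/p}(x)$. So $\int\|\psi_{s-h}\|_p\,\mu_k(dh)$ is a multiple of $\mu_{n+1+1/p}(s)$, which is finite by (1).

For the second identity, use the first with $m=1$. Then $\psi_x=\pi\mathbf 1_{(-\sqrt x,\sqrt x)}$ for $x>0$, and direct integration gives
$$
\mathcal H\psi_x(u)=\log\Big|\frac{u+\sqrt x}{u-\sqrt x}\Big|=2\int_0^u\kappa_1(x-u^2+z^2)\,dz .
$$
Put $x=s-h$, integrate against $\mu_{n-1}(dh)$, and use $\kappa_1*\mu_{n-1}=\mu_n$. ∎

For $N=k$, the next lemma is the change of variables used in [4, 13]. We also need it for $N=k+2$.

**Lemma 7.** Let $1\le k\le N$ and $h\in\mathbb R^{k+1}$. For measurable $F\ge0$ on $\{v\in(\mathbb R^N)^k:D(v)>0\}\times\mathbb R$,
$$
\int_{\mathbb R}\int 2^kD(v)F(v,s)\prod_{i=0}^k\sigma^N_{s-h_i}(dy_i)\,ds
=\int_{(\mathbb R^N)^k}\int_{\mathbb R^{N-k}}F\big(v,\tau(v,h)+|z|^2\big)\,dz\,dv .
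$$

*Proof.* It suffices to treat continuous $F$ with compact support, since such functions determine a locally finite measure. Multiply the left side by a test function $\chi(h)\ge0$ and integrate over $h$. This gives
$$
\int 2^kD(v)F(v,s)\,\chi\big((s-|y_i|^2)_{i=0}^k\big)\,dy_0\,dv\,ds .
$$
Write $y_0=-c-z$ with $c\in\operatorname{lin}(v)$ and $z\perp\operatorname{lin}(v)$. For fixed $v$ and $z$, the map
$$
(c,s)\mapsto h=\big(s-|z|^2-|v_i-c|^2\big)_{i=0}^k
$$
is a bijection onto $\mathbb R^{k+1}$. Its Jacobian matrix has rows $(2(v_i-c),1)$, so its absolute determinant is $2^kD(v)$. Also $s=\tau(v,h)+|z|^2$. This proves the identity for almost every $h$.

It remains to see that both sides are continuous in $h$. For the right side this follows from dominated convergence. On the left, substitute $s=r+\max_ih_i$ with $r>0$, and $y_i=\sqrt{s-h_i}\,e_i$ with unit vectors $e_i$. The integrand is then continuous in $h$. For $h$ in a bounded set, it vanishes outside a bounded range of $r$. If $N\ge2$, it is bounded. If $N=k=1$, it is $O(r^{-1/2})$, because $\max_i(s-h_i)$ is bounded away from zero on the support of $F$. Dominated convergence applies in both cases. ∎

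## 4. Proof of Theorem 1

**Step 1: regularity.** We claim that almost surely $\varphi<b$ everywhere, and that on each closed ball $K$ the function $\varphi$ is the minimum of finitely many power functions.

For $s<b$, the expected number of $x\in\eta$ with $\min_K\operatorname{pow}(\cdot,x)\le s$ is at most
$$
C_K\int_{h\le s}\big(1+(s-h)^{n/2}\big)\,\mu(dh)<\infty .
$$
Since $\eta\ne\varnothing$, it follows that $\varphi$ is finite. The function $\varphi(w)-|w|^2$ is concave, so $\varphi$ has a finite Lipschitz constant $L_K$ on $K$. If $b<\infty$, a $\delta^2$-net of $K$ gives
$$
\mathbb P\big(\max_K\varphi\ge b\big)\le C_K'\,\delta^{-2n}e^{-\Lambda(b-\delta)}+\mathbb P(L_K\ge1/\delta).
$$
This tends to $0$ as $\delta\downarrow0$. So in all cases $\max_K\varphi<b$, and the claim follows.

The Poisson void probability now gives, for all $w\in\mathbb R^n$ and $s\in\mathbb R$,
$$
\mathbb P(\varphi(w)\ge s)=\mathbb P(S>s). \tag{6}
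$$
This proves the theorem for $m=0$, since $\int(x-u^2)_+^{-1/2}du=\pi\mathbf 1_{\{x>0\}}$. From now on let $m\ge1$.

**Step 2: reduction to $\mathbb R^m$.** This is the sectional construction of [6, 7]; compare also [8]. Let $L$ be the direction space of $\operatorname{aff}(v_0,\dots,v_k)$. The powers with respect to $x_0,\dots,x_k$ agree exactly at the points $c+w$ with $w\in L^\perp\cong\mathbb R^m$. Their common value there is $t+|w|^2$.

For $(v,h)\in\eta$, write $v-c=v'+v''$ with $v'\in L^\perp$ and $v''\in L$. Then
$$
\operatorname{pow}(c+w,(v,h))=|w-v'|^2+h+|v''|^2 .
$$
The points $(v',h+|v''|^2)$ of height less than $b$ form a Poisson process $\eta'$ with intensity $dv\,\mu_k(dh)$. By Step 1 the other points are irrelevant. Thus
$$
C-c=\{w\in\mathbb R^m:\ 2\langle w,v\rangle\le|v|^2+h-t\ \text{ for all }(v,h)\in\eta'\}. \tag{7}
$$
The vectors $v$ positively span $\mathbb R^m$ almost surely, so this set is bounded. By Step 1 it is a polytope or empty.

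By the Mecke formula, almost surely any $m$ of the vectors $v$ are linearly independent, and no $m+1$ of the bounding hyperplanes meet. Indeed, for fixed $w$ and $h$, equality in (7) confines $v$ to a sphere. So a non-empty $C$ is a simple $m$-polytope.

**Step 3: counting faces by angles.** From here on, $(v_i,h_i)$, $1\le i\le m$, denote points of $\eta'$, and $h_0=t$. Their hyperplanes meet in a point $w$ with $t+|w|^2=\tau(v,h)$. This point is a vertex of (7) exactly when $\varphi(c+w)\ge\tau(v,h)$.

Such a vertex lies in $\binom mj$ faces of dimension $m-j$. Consider the face cut out by the first $j$ hyperplanes as a polytope in $\mathbb R^m$. Its normal cone at $w$ is $\{\sum\xi_iv_i:\xi\in K_j\}$, which has angle $\alpha_j(v)$. The normal cones of any non-empty polytope at its vertices tile $\mathbb R^m$, so their angles sum to $1$.

Sum over all $(m-j)$-faces, and apply the Mecke formula and (6). This gives
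$$
\mathbb Ef_{m-j}(C)=\frac1{j!\,(m-j)!}\int W(h)\prod_{i=1}^m\mu_k(dh_i),\qquad
W(h)=\int_{(\mathbb R^m)^m}\alpha_j(v)\,\mathbb P\big(S>\tau(v,h)\big)\,dv. \tag{8}
$$

**Step 4: adding two dimensions.** Let $g$ be the density of $S$. Then
$$
\int_{\mathbb R^2}g(\tau+|z|^2)\,dz=\pi\,\mathbb P(S>\tau).
$$
Apply Lemma 7 to $m$ vectors in $\mathbb R^{m+2}$, with $F(v,s)=\alpha_j(v)D(v)^{-2}g(s)$. By (5), the right side equals
$$
\pi B_{m+2,m}\,W(h)=\tfrac14\,\omega_{m+1}\omega_{m+2}\,W(h).
$$
Lemma 5 evaluates the left side. Comparing the two, we get
$$
W(h)=\frac{2^{m+1}}{\pi\,\omega_{m+1}}\,\mathbb E\,T_j(\psi_{S-t},\psi_{S-h_1},\dots,\psi_{S-h_m}).
$$

Insert this into (8). The values of $T_j$ here are non-negative by Lemma 5, so Tonelli's theorem lets us integrate over $h_1,\dots,h_m$ first. Since $T_j$ is bounded and multilinear, Lemma 6 gives
$$
\mathbb Ef_{m-j}(C)=\frac{2^{m+1}}{\pi\,\omega_{m+1}\,j!\,(m-j)!}\,\mathbb E\,T_j(\psi_{S-t},A_S,\dots,A_S),
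$$
with a non-negative quantity under the expectation. Finally, substitute $2PA_S=H_S$ and $\psi_{S-t}(u)=\frac12\omega_{m+1}(S-t-u^2)_+^{(m-1)/2}$. This is (2). Taking $j=0$ gives (3). ∎

## 5. Proofs of Theorem 2 and Corollary 3

Apply the Mecke formula and Theorem 1 to the sum in Theorem 2. Integrating out the common translation of the $v_i$ removes the condition $c\in[0,1]^n$ and leaves
$$
\frac1{(k+1)!}\int\int_{(\mathbb R^n)^k}G\big((v_i-c,h_i)_{i=0}^k\big)\,p_k(\tau(v,h))\,dv\prod_{i=0}^k\mu(dh_i),\qquad v_0=0. \tag{9}
$$
Use (5) to pass to $(\mathbb R^k)^k$, and then Lemma 7 with $N=k$. If $|y_i|^2=t-h_i$ for all $i$, the configuration $(y_i-y_0,h_i)_i$ has centre $-y_0$ and level $t$. Hence $v_i-c=y_i$. Integrating over the $h_i$ proves Theorem 2. ∎

For the corollary, take $G=1$ in (9), which also holds for $k=0$. Fix $h_0=t$. By the Mecke formula, $1/k!$ times the remaining integral is the expected number of $k$-subsets of $\eta$ that span a face together with $(0,t)$. By Step 2, these subsets correspond bijectively to the $(n-k)$-faces of $C((0,t))$. Therefore
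$$
\gamma_{k,0}=\frac1{k+1}\int\mathbb Ef_{n-k}\big(C((0,t))\big)\,\mu(dt).
$$
Insert (2) with $m=n$ and $j=k$, and use
$$
\int(s-t-u^2)_+^{(n-1)/2}\mu(dt)=\frac{2A_s(u)}{\omega_{n+1}} .
$$
The exchanges of integrals are justified as in Step 4. The intensity is positive because non-empty Laguerre cells exist by Step 1, and they have faces of all dimensions. ∎

## 6. Proof of Theorem 4

Below, $\propto$ hides positive factors that depend only on $n$, $k$ and $\mu$. Put
$$
q=m+1+\nu,\qquad 2\ell=(k+1)M+\varepsilon(k\nu-n),
$$
so that $Q=2\ell+mM$.

In (4), substitute $t=\varepsilon r^2$ and replace $y_i$ by $ry_i$. Each $\rho^k_t$ contributes $r^{k+2\varepsilon\beta}$, and $D^q$ contributes $r^{kq}$. The measure factorises into the two measures in (b). This proves (b) whenever the total mass is finite. It also shows that
$$
\gamma_{k,\nu}\propto k!^{-\nu}\,I(\nu)\,N(\nu),
$$
where
$$
I(\nu)=\int D(y)^q\prod_{i=0}^k(1-\varepsilon|y_i|^2)_+^{\varepsilon\beta}\,dy_i,
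\qquad
N(\nu)=\int_0^\infty t^{\varepsilon\ell-1}p_k(\varepsilon t)\,dt .
$$
Both factors are positive, since $k$-faces exist.

### The shape integral

The known volume moments of beta and beta-prime simplices [12, Proposition 2.8], also quoted in the proof of [4, Theorem 4.5], read as follows in our notation. In the β-model, for real $q>0$,
$$
I(\nu)\propto\frac{\Gamma\big(\frac{(k+1)(M-1+\nu)}2+1\big)}{\Gamma\big(\frac{M+1+\nu}2\big)^{k+1}\,\Gamma(\ell)}\prod_{j=1}^k\Gamma\Big(\frac{j+q}2\Big). \tag{10}
$$
In the β′-model, for real $q>0$ with $\nu<M+1$,
$$
I(\nu)\propto\frac{\Gamma\big(\frac{M+1-\nu}2\big)^{k+1}\,\Gamma(\ell+1)}{\Gamma\big(\frac{(k+1)(M+1-\nu)}2\big)}\prod_{j=1}^k\Gamma\Big(\frac{j+q}2\Big). \tag{11}
$$
For $\beta=-1$ and $k\ge2$, formula (10) follows by weak convergence of the normalised beta laws as $\beta\downarrow-1$. For $(k,\beta)=(1,-1)$ we have $D=2$, so $I(\nu)\propto2^q$ for all $q$. This agrees with (10) by the duplication formula.

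The function $I$ is a two-sided Laplace transform of a positive measure. By Landau's theorem [16, Chapter II, §5], each finite endpoint of its interval of convergence is a singularity. So (10) and (11) remain valid up to the first real pole on either side. By convexity, $I=\infty$ at such a pole and beyond it.

In (11) the first poles are at $\nu=-m-2$ and $\nu=M+1$. The latter has order $k\ge1$. Between them $\ell>0$ and $2\ell-m+1=(k+1)(M+1)-k\nu>0$.

In (10) the first pole of the numerator is at
$$
\nu_*=-\min\{m+2,\ M-1+2/(k+1)\}.
$$
Suppose $(k,\beta)\ne(1,-1)$. At $\nu_*$ we have $q=-\min\{1,\,k+2\beta+2/(k+1)\}<0$. Consequently, at $\nu_*$,
$$
\ell=\Big(\frac{(k+1)(M-1+\nu_*)}2+1\Big)-\frac q2>0,\qquad M+1+\nu_*>0 .
$$
So the denominator does not cancel the pole. Thus $I(\nu)<\infty$ exactly for $\nu>\nu_*$, and $\ell>0$ in this range.

If $(k,\beta)=(1,-1)$, then $\nu_*=-n$ and $2\ell=n+\nu$. By (7), $p_k$ is non-increasing, and it is not identically zero on $(0,\infty)$. Hence $N(\nu)=\infty$ for $\nu\le\nu_*$.

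This proves that the conditions in (a) are necessary. It remains to evaluate $N$ in the stated ranges.

### The radial integral in the β-model

Here $\mu_n(x)\propto x_+^{M/2-1}$. In every model, $A_s(u)=2\int_0^\infty\mu_n(s-u^2-z^2)\,dz$. Rescaling $z$ by $\sqrt{s-u^2}$ gives
$$
H_s(\sqrt s\tanh\theta)\propto\Big(\frac{s}{\cosh^2\theta}\Big)^{\frac{M-1}2}\Phi_{M-1}(\theta).
$$
Insert (3) into $N$ and evaluate the beta integral in $t$:
$$
\begin{aligned}
N(\nu)&\propto\frac{\Gamma(\ell)}{\Gamma(\ell+\frac{m+1}2)}\,\mathbb E\int_{u^2<S}(S-u^2)^{\ell+\frac{m-1}2}H_S(u)^m\,du\\
&\propto\frac{\Gamma(\ell)}{\Gamma(\ell+\frac{m+1}2)}\,\mathbb ES^{Q/2}\int_{\mathbb R}\frac{\Phi_{M-1}(\theta)^m}{\cosh^{Q+1}\theta}\,d\theta .
\end{aligned} \tag{12}
$$
For $a\ge0$ we have $|\Phi_a(\theta)|\le C(1+|\theta|)\cosh^a\theta$. Since $Q+1-m(M-1)=2\ell+m+1>0$, the last integral converges absolutely.

### The radial integral in the β′-model

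Now $\mu_n(x)\propto|x|^{-M/2-1}$ for $x<0$. Rescaling $z$ by $\sqrt{|s|+u^2}$ gives
$$
H_s(\sqrt{|s|}\sinh\theta)\propto(|s|\cosh^2\theta)^{-\frac{M+1}2}\,\Phi_M(\theta).
$$
The same computation yields
$$
\begin{aligned}
N(\nu)&\propto\frac{\Gamma(\ell-\frac{m-1}2)}{\Gamma(\ell+1)}\,\mathbb E\int_{\mathbb R}(|S|+u^2)^{-\ell+\frac{m-1}2}H_S(u)^m\,du\\
&\propto\frac{\Gamma(\ell-\frac{m-1}2)}{\Gamma(\ell+1)}\,\mathbb E|S|^{-Q/2}\int_{\mathbb R}\frac{\Phi_M(\theta)^m}{\cosh^Q\theta}\,d\theta .
\end{aligned} \tag{13}
$$
The last integral converges absolutely because $Q-mM=2\ell>0$.

### Conclusion

In both models $\Lambda(S)$ is a standard exponential variable and $Q>0$. Hence
$$
\mathbb E|S|^{\varepsilon Q/2}=\lambda^{-Q/M}\,\Gamma(1+Q/M)<\infty .
$$
Together with the absolute convergence just noted, this justifies the use of Fubini's theorem in (12) and (13). So $N(\nu)<\infty$ in the stated ranges, which completes (a) and (b).

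Multiplying (10) by (12), or (11) by (13), gives $\gamma_{k,\nu}\propto V(\nu)$. Since $\mathbb E\operatorname{Vol}_k(Z_{k,\nu})^z=\gamma_{k,\nu+z}/\gamma_{k,\nu}$, part (c) follows. ∎
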